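\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\la{\langle}
\def\ra{\rangle}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\BB{\mathbb B}
\def\FF{\mathbb F}
\def\sph{\mathbb S^{d-1}}
\def\CB{\mathcal B}
\def\CE{\mathcal E}
\def\CK{\mathcal K}
\def\CL{\mathcal L}
\def\CV{\mathcal V}
\def\CX{\mathcal X}
\def\CY{\mathcal Y}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sobolev orthogonal polynomials and differential equations]
{Sobolev orthogonal polynomials of several variables that satisfy a differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the second order operators whose eigenspaces are the spaces of orthogonal polynomials of a compactly supported Sobolev inner product. The dimension and the order of the inner product are arbitrary. The support must be the trace one section of a symmetric cone, and the operator must belong to an explicit family with real parameters. Every member of the family with distinct eigenvalues occurs. For semiclassical Sobolev inner products, operators of higher order lead to no further domains or weights. On the unit ball we also settle the question of Sobolev orthogonality for the classical equation with a negative integer parameter.
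\end{abstract}

\maketitle

\section{Introduction}

For $\mu>-1$, the orthogonal polynomials of degree $n$ for the weight $W_\mu(x)=(1-\|x\|^2)^\mu$ on the unit ball $\BB^d$ solve the equation
\begin{equation}\label{eq:ball}
\CL_\mu P:=\big[\Delta-(x\cdot\nabla)^2-(2\mu+d)\,x\cdot\nabla\big]P=-n(n+2\mu+d)P .
\end{equation}
This equation survives in a few Sobolev settings. With $\mu=-1$ it holds for the inner product $\lambda\int_{\BB^d}\nabla f\cdot\nabla g\,dx+\int_{\sph}fg\,d\sigma$; see \cite{X08,PX}. P\'erez, Pi\~nar and Xu \cite{PPX} showed that it persists when $W_\mu$ is put on the functions and $W_{\mu+1}$ on the gradients, whereas for equal weights their basis has to be generated by a recursion. There are similar examples on the simplex \cite{AX}, and Iliev \cite{I} found Sobolev orthogonal polynomials on the ball that satisfy an equation of higher order.

Our aim is to determine where such examples can exist. We consider all inner products
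\begin{equation}\label{eq:ip}
\la f,g\ra=\sum_{|\alpha|,|\beta|\le s}\int_{\RR^d}\partial^\alpha f\,\partial^\beta g\,d\omega_{\alpha\beta}
\end{equation}
with compactly supported signed measures $\omega_{\alpha\beta}$. Following \cite{X26}, we call a differential operator \emph{spectral} if it has the orthogonal polynomials as eigenfunctions, with eigenvalues depending only on the degree. The results are as follows.
\begin{enumerate}
\item If there is a spectral operator of order two, then the support is the set $K_J$ of nonnegative elements of trace one in a Euclidean Jordan algebra $J$. The operator is one of the operators $L_\nu$ of Section 2. Conversely, every $L_\nu$ with distinct eigenvalues is spectral for some inner product \eqref{eq:ip} (Theorem \ref{thm:main}).
\item If $d\ge2$ and the inner product is semiclassical, then a spectral operator of any order forces the same domains and the classical weights on them (Theorem \ref{thm:high}).
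\item For $d\ge2$, the examples of \cite{X08,PPX} and their analogues on ellipsoids are the only inner products $\int fg\,d\omega_0+\int\nabla f\cdot\nabla g\,d\omega_1$, with positive measures and $\omega_1\neq0$, that have a spectral operator of order two (Theorem \ref{thm:grad}).
\item The solutions of \eqref{eq:ball} with $\mu=-s$ are Sobolev orthogonal polynomials exactly when $d$ is odd or $2s\le d$, and the inner product is explicit (Theorem \ref{thm:neg}). This question arose in \cite{PX} and is recorded as open for $s\ge2$ in \cite[Section 11]{MX}. The inner products of \cite{LX} give related but different polynomials.
\end{enumerate}
We do not treat unbounded supports. In (2) the conditions are only shown to be necessary, and we do not know whether the semiclassical hypothesis can be dropped.

Without derivatives, the problem goes back to Krall and Sheffer \cite{KS} for $d=2$. It is discussed for $d\ge3$ in \cite{X26}, and for operators of any order in one variable in \cite{CS}. With derivatives, second order equations were studied in \cite{KL,GM} for $d=1$ and in \cite{LL} for $d=2$, for special forms of \eqref{eq:ip}. The difficulty in the Sobolev case is that multiplication by $x_i$ is not symmetric, so there is no three-term relation and no single moment functional. We use instead Holmgren's theorem for the kernel of the inner product, and the monodromy of a generating function.

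Several ingredients have earlier sources. The relation \eqref{eq:bdry} below is the boundary equation of reversible diffusions \cite{BOZ}. The characteristic function of a cone is due to Koecher and Vinberg, and our way of obtaining the Jordan identity is in the spirit of Casalis \cite{C}. Relatives of $L_\nu$ on matrices appear in \cite{Li}. The symmetric operators of Section 5 adapt a one-variable device from \cite{MPPR}.

Section 2 contains the background. The support is determined in Section 3. Operators of order two are classified in Section 4, and those of higher order are treated in Section 5. Section 6 returns to the ball.

\section{Spectral operators and Jordan algebras}

\subsection{Sobolev inner products}
Let $\Pi^d$ be the space of real polynomials in $d$ variables and $\Pi^d_n$ the subspace of degree at most $n$.

\begin{defn}
A bilinear form \eqref{eq:ip} is a Sobolev form. It is a Sobolev inner product if it is symmetric and positive definite on $\Pi^d$. In that case $\CV_n$ denotes the orthogonal complement of $\Pi_{n-1}^d$ in $\Pi_n^d$. A spectral operator is a non-scalar differential operator $L$ with polynomial coefficients such that $LP=\lambda_nP$ for all $P\in\CV_n$ and all $n$.
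\end{defn}

A Sobolev form has a kernel $\CK$, the distribution on $\RR^{2d}$ with $\CK(f\otimes g)=\la f,g\ra$. Its support is $\{(x,x):x\in S\}$ for a compact set $S$, which we call the support of the form. If a polynomial $h$ vanishes on $S$, then $\la h^N,h^N\ra=0$ for large $N$ by \cite[Theorem 2.3.3]{H}. Hence \emph{the support of a Sobolev inner product lies in no algebraic hypersurface}.

A spectral operator satisfies $\la Lf,g\ra=\la f,Lg\ra$ for polynomials, and so for all smooth functions. Let $L=\sum c_\alpha\partial^\alpha$ have order $k$, and write
$$
\sum c_\alpha(x)t^\alpha=\ell(x,t)+\ell_1(x,t)+\cdots,
$$
where the terms are homogeneous in $t$ of degrees $k,k-1,\dots$. Give $x_i$ the \emph{weight} $1$, and $t_i$ and $\partial_i$ the weight $-1$. Since $L$ preserves each $\Pi_n^d$, it has no term of positive weight. Its part of weight zero acts on homogeneous polynomials of degree $n$ as $\lambda_n$. That part is therefore $\lambda(x\cdot\nabla)$, where $\lambda$ is a polynomial with $\lambda(n)=\lambda_n$ and $1\le\deg\lambda\le k$. In particular, the parts of weight zero of $\ell$ and $\ell_1$ are constant multiples of $(x\cdot t)^k$ and $(x\cdot t)^{k-1}$.

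For a symmetric matrix $a(x)$ we write $a(f,g)=\sum a_{ij}\partial_if\,\partial_jg$.

\subsection{Euclidean Jordan algebras}
The facts in this subsection are in \cite[Chapters II, III and VII]{FK}. Let $J$ be a finite-dimensional real commutative algebra with product $u\circ v=M_uv$ and unit $e$. It is a Euclidean Jordan algebra if $[M_u,M_{u\circ u}]=0$ for all $u$ and all $M_u$ are symmetric for some inner product.

Such an algebra is a direct sum of simple ideals $J_j$, with dimension $d_j$, rank $r_j$, trace $\tr_j$ and determinant $\det_j$. Put $r=\sum r_j$, $\tr=\sum\tr_j$, $\det=\prod\det_j$ and $(u|v)=\tr(u\circ v)$. Every element has a spectral decomposition $\sum_{i=1}^rz_ic_i$ into orthogonal idempotents. The elements with positive eigenvalues form a self-dual cone $\Omega_J$, and the group generated by the maps $\exp M_u$ acts transitively on it. We have
\begin{equation}\label{eq:logdet}
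d(\log{\det}_j)(x)[u\circ x]=\tr_ju .
\end{equation}
For a real vector $\nu=(\nu_j)$ let $\tau_\nu=\sum\nu_j\tr_j$. The commutators $[M_u,M_v]$ are derivations. On a simple algebra, every associative symmetric bilinear form is a multiple of $(u|v)$. Consequently,
\begin{equation}\label{eq:tracial}
\text{a linear functional }\tau\text{ with }\tau\circ[M_u,M_v]=0\text{ for all }u,v\text{ is some }\tau_\nu .
\end{equation}

Let $\dim J=d+1$. We identify $\RR^d$ with the hyperplane $\tr x=1$, and $u\in J$ with the affine function $(u|x)$. Thus $J=\Pi_1^d$ and $e=1$, while $uv$ and $u^n$ denote ordinary products of functions. Let
$$
K_J=\{x\in\overline{\Omega_J}:\tr x=1\}.
$$
If $J$ is simple, $K_J$ is a point, a ball, or the set of positive semidefinite Hermitian matrices of trace one over $\RR$, $\CC$, $\mathbb H$ or (in size three) $\mathbb O$. In general $K_J$ is a join of such sets. For $d=2$ this gives the triangle and the disk. For $d=3$ it gives the tetrahedron, the cone and the ball.

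\begin{defn}
For a linear functional $\tau$ on $J$, let $\theta=\tau(e)$. Let $L_\tau=\sum a_{ij}\partial_i\partial_j+b\cdot\nabla$ be the operator determined by
\begin{equation}\label{eq:L}
a(u,v)=u\circ v-uv,\qquad L_\tau u=\tau(u)-\theta u,\qquad u,v\in J .
\end{equation}
We write $L_\nu$ when $\tau=\tau_\nu$, in which case $\theta=\sum r_j\nu_j$.
\end{defn}

The operator $L_\tau$ acts on $\Pi_n^d/\Pi_{n-1}^d$ as $\Lambda_n=-n(n+\theta-1)$. These numbers are distinct exactly when $\theta\notin\{0,-1,-2,\dots\}$. In the interior of $K_J$ the matrix $a$ is positive definite, since $a(u,u)$ is the variance of the eigenvalues $z_i$ of $u$ for the probabilities $(c_i|x)$. The algebras of rank two with $d\ge2$ give the ball, and then $L_\nu=\CL_\mu$ with $\theta=2\nu=2\mu+d+1$.

Call $\nu$ \emph{integrable} if $\nu_j>d_j/r_j-1$ for all $j$. Then let $\varpi_\nu$ be the probability measure on $K_J$ with density proportional to $\prod\det_j(x)^{\nu_j-d_j/r_j}$. In polar coordinates, the gamma integral of $\Omega_J$ reads
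\begin{equation}\label{eq:gamma}
\sum_{n\ge0}\frac{(\theta)_n}{n!}\int\xi^n\,d\varpi_\nu=\Phi_\nu(\xi):=\prod_j{\det}_j(e-\xi)^{-\nu_j}
\end{equation}
for small $\xi\in J$.

\subsection{A generating function}
To a bilinear form $B$ on $\Pi^d$ we attach the formal series
\begin{equation}\label{eq:F}
F_B(\xi,\eta)=\sum_{n,m\ge0}\frac{(\theta)_{n+m}}{n!\,m!}B(\xi^n,\eta^m),\qquad\xi,\eta\in J .
\end{equation}

\begin{lem}\label{lem:F}
Let $\theta\notin\{0,-1,\dots\}$. The map $B\mapsto F_B$ is a bijection from the bilinear forms for which $L_\tau$ is symmetric onto the formal power series solutions of
\begin{gather}
\big[(\xi-\xi\circ\xi)\cdot\nabla_\xi-\tau(\xi)\big]F=\big[(\eta-\eta\circ\eta)\cdot\nabla_\eta-\tau(\eta)\big]F,\label{eq:pde}\\
e\cdot\nabla_\xi F=e\cdot\nabla_\eta F=(\theta+\xi\cdot\nabla_\xi+\eta\cdot\nabla_\eta)F.\label{eq:hom}
\end{gather}
\end{lem}

\begin{proof}
By polarization, a polynomial of bidegree $(n,m)$ in $(\xi,\eta)$ is a bilinear form on $\Pi_n^d\times\Pi_m^d$. The equations \eqref{eq:hom} say that these forms are restrictions of one another. Put $b_{n,m}=B(\xi^n,\eta^m)/(n!\,m!)$ and $D_\xi=(\xi\circ\xi)\cdot\nabla_\xi+\tau(\xi)$. By \eqref{eq:L},
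$$
L_\tau\frac{\xi^n}{n!}=D_\xi\frac{\xi^{n-1}}{(n-1)!}+\Lambda_n\frac{\xi^n}{n!}.
$$
Hence $L_\tau$ is symmetric if and only if
\begin{equation}\label{eq:rec}
(n-m)(\theta+n+m-1)b_{n,m}=D_\xi b_{n-1,m}-D_\eta b_{n,m-1}.
\end{equation}
Multiplied by $(\theta)_{n+m-1}$, this is \eqref{eq:pde}.
\end{proof}

For every real $\nu$, the function $\Phi_\nu(\xi+\eta)$ solves \eqref{eq:pde} and \eqref{eq:hom} with $\tau=\tau_\nu$. This follows from homogeneity and from \eqref{eq:logdet} with $x=e-\xi-\eta$ and $u=\xi-\eta$. By \eqref{eq:gamma}, $L_\nu$ is therefore symmetric in $L^2(\varpi_\nu)$ when $\nu$ is integrable.

\section{The support of the inner product}

A vector $\zeta\ne0$ is an \emph{exterior normal} to a closed set at a point $x_0$ if $\zeta=\nabla\phi(x_0)$ for a real $C^2$ function $\phi$ whose maximum on the set is attained at $x_0$. We use two classical theorems.
\begin{itemize}
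\item (Holmgren, \cite[Theorem 8.6.5]{H}.) If a distribution solves a homogeneous linear equation with analytic coefficients, then the principal symbol vanishes at all exterior normals to its support.
\item (Bony, \cite[Theorem 8.5.11]{H}.) A closed set is invariant under the flow of a Lipschitz vector field that is orthogonal to all its exterior normals.
\end{itemize}

\begin{lem}\label{lem:holm}
Let $L$ be a spectral operator of a Sobolev inner product. If $\zeta$ is an exterior normal to $S$ at $x_0$, then $\ell(x_0,\zeta+t)=\ell(x_0,\zeta-t)$ for all $t\in\RR^d$.
\end{lem}

\begin{proof}
The symmetry of $L$ says that the transpose of $L_x-L_y$ annihilates $\CK$. The support of $\CK$ lies on the diagonal, so on it the function $\phi(x)+\phi(y)+t\cdot(x-y)$ is maximal at $(x_0,x_0)$. The gradient there is $(\zeta+t,\zeta-t)\neq0$. Now apply Holmgren's theorem.
\end{proof}

\begin{prop}\label{prop:supp}
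Suppose that a Sobolev inner product has a spectral operator whose principal symbol is a constant multiple of $A^p$. Here $A=t^Ta(x)t\not\equiv0$, and the entries of $a(x)-\varepsilon xx^T$ are affine for some constant $\varepsilon$. Then $\varepsilon\ne0$. If $a$ is scaled so that $\varepsilon=-1$, the product $u\circ v=a(u,v)+uv$ makes $\Pi_1^d$ a Euclidean Jordan algebra $J$, and $S=K_J$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:holm}, $A(x_0,\zeta+t)=\pm A(x_0,\zeta-t)$ as polynomials in $t$. The minus sign forces $a(x_0)=0$. In either case
\begin{equation}\label{eq:bdry}
a(x_0)\zeta=0
\end{equation}
for every exterior normal. By Bony's theorem, $S$ is invariant under the flows of the vector fields $Y_u=a(u,\cdot)$, $u\in\Pi_1^d$.

Suppose that $\varepsilon=0$. These flows are then affine, and they act on $\Pi_1^d$ by isometries of the uniform norm on $S$. So all the maps $Y_u$ are skew for some inner product $(\cdot,\cdot)$ on $\Pi_1^d$. The trilinear form $(a(u,v),w)$ is symmetric in $u,v$ and skew in $v,w$, so it vanishes. This contradicts $a\not\equiv0$.

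Now let $\varepsilon=-1$. The product $u\circ v$ is commutative, has unit $1$, and takes values in $\Pi^d_1$. If $x(\varrho)$ is an integral curve of $Y_u$, then $Y_uv=M_uv-uv$ gives
\begin{equation}\label{eq:flow}
v(x(\varrho))=c(\varrho)\,\big(e^{\varrho M_u}v\big)(x(0)),\qquad v\in\Pi_1^d,
\end{equation}
where $c(\varrho)>0$ does not depend on $v$. Hence $e^{\varrho M_u}$ preserves the cone
$$
\Omega=\{v\in\Pi_1^d:v>0\text{ on }S\}.
$$
This cone is open and convex, and its closure contains no line.

Let $\varphi(v)=\int_{\Omega^*}e^{-y(v)}dy$, where $\Omega^*$ is the dual cone. The function $\log\varphi$ is analytic on $\Omega$ with positive definite Hessian, and $\varphi(e^{M_u}v)=e^{-\operatorname{Tr}M_u}\varphi(v)$; see \cite[Section I.3]{FK}. Thus $\Psi(\xi)=\log\varphi(1-\xi)$ satisfies
$$
d\Psi(\xi)[u]=\operatorname{Tr}M_u+d\Psi(\xi)[\xi\circ u].
$$
Let $g$ be the Hessian of $\Psi$ at $0$. By iteration, the part of $d\Psi$ of degree $n\ge1$ is the $1$-form $u\mapsto g(\xi,M_\xi^{n-1}u)$. Each of these forms is closed.

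For $n=2$, closedness gives $g(v,\xi\circ u)=g(u,\xi\circ v)$, so every $M_\xi$ is symmetric for $g$. For $n=4$ it says that the Jacobian of $\xi\mapsto M_\xi^3\xi$ is symmetric. This Jacobian is
$$
M_{\xi\circ(\xi\circ\xi)}+M_\xi M_{\xi\circ\xi}+2M_\xi^3 .
$$
Hence $[M_\xi,M_{\xi\circ\xi}]=0$, and $J=\Pi_1^d$ is a Euclidean Jordan algebra.

Identify $x\in\RR^d$ with the element of $J$ that represents evaluation at $x$. Since $\Omega$ is invariant and contains $e$, it contains $\Omega_J$. Self-duality gives $S\subset K_J$. The set $S$ does not lie in $\{\det=0\}$, so it meets $\Omega_J$. By \eqref{eq:flow} and transitivity it contains the interior of $K_J$. Therefore $S=K_J$.
\end{proof}

\section{Spectral operators of second order}

It remains to identify the first order part of the operator. We do so by continuing the generating function around a closed path.

\begin{prop}\label{prop:drift}
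If $L_\tau$ is a spectral operator of a Sobolev inner product, then $\tau=\tau_\nu$ for some real $\nu$.
\end{prop}

\begin{proof}
Fix an integer $n_0>|\theta|$ and put
$$
B(f,g)=\Big\la\prod_{n\le n_0}(L_\tau-\Lambda_n)f,\,g\Big\ra .
$$
This is a nonzero Sobolev form, of order $s$ say, for which $L_\tau$ is symmetric. It vanishes when either argument is in $\Pi_{n_0}^d$. Define $F$ by \eqref{eq:F}, summing over $n,m>n_0$ and replacing $(\theta)_{n+m}$ by $(\theta+n_0)_{n+m-n_0}$. Then $F\ne0$, and \eqref{eq:rec} again gives \eqref{eq:pde}.

Let $\CK$ be the kernel of $B$. The part of $F$ of total degree $N$ is $O(N^C)$ times $\CK\big((\xi(x)+\eta(y))^N\big)$. As $\CK$ has compact support, $F$ is holomorphic near the origin of $J_\CC\times J_\CC$. As $\CK$ is annihilated by $(v(x)-v(y))^{2s+1}$, we have
\begin{equation}\label{eq:poly}
(v\cdot\nabla_\xi-v\cdot\nabla_\eta)^{2s+1}F=0,\qquad v\in J .
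\end{equation}

Using the Jordan functional calculus, put $\xi(z)=e-(e+z)^{-1}$ and $\phi(z)=\tau(\log(e+z))$. In the variable $z$, the field $(\xi-\xi\circ\xi)\cdot\nabla_\xi$ becomes $z\cdot\nabla_z$, and $z\cdot\nabla_z\phi=\tau(\xi)$. So \eqref{eq:pde} says that $G(z,w)=e^{-\phi(z)-\phi(w)}F(\xi(z),\xi(w))$ is invariant under $(z,w)\mapsto(\rho z,w/\rho)$. That is, for $\rho$ near $1$,
\begin{equation}\label{eq:cont}
F\big(\xi(\rho z),\xi(w/\rho)\big)=e^{\phi(\rho z)+\phi(w/\rho)}G(z,w).
\end{equation}

Choose small real $z^0,w^0$ with $G(z^0,w^0)\ne0$ such that $z^0$ has $r$ distinct nonzero eigenvalues. Near $z^0$ we have $z=\sum z_lc_l$, where $z_l$ and $c_l$ are holomorphic algebraic functions of $z$, and
$$
\phi(\rho z)=\sum_l\tau(c_l)\log(1+\rho z_l).
$$
Fix $i$. Let $\rho$ run along a loop in $\{|\rho|\ge1\}$, based at $1$, that avoids the points $-1/z^0_l$. Choose it to wind once around $-1/z^0_i$ and zero times around the others.

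For each $\rho$ on the loop, the map $(z,w)\mapsto(\xi(\rho z),\xi(w/\rho))$ is biholomorphic near $(z^0,w^0)$. Thus \eqref{eq:cont} defines a germ at the image point. Nearby germs agree, by the invariance of $G$. So \eqref{eq:cont} continues $F$ analytically along a closed path. Since $w/\rho$ stays small, the result is
$$
\widetilde F(\xi,\eta)=e^{2\pi\sqrt{-1}\,\tau(c_i(\xi))}F(\xi,\eta).
$$
Here we used that $z$ and $\xi(z)$ have the same idempotents.

Analytic continuation preserves \eqref{eq:poly}. Hence, at the base point, both $F(\xi+v,\eta-v)$ and $\widetilde F(\xi+v,\eta-v)$ are polynomials in $v$. Their quotient is rational and is the exponential of an algebraic function, so it is constant. Thus $\tau(c_i(\xi))$ is locally constant for each $i$.

If $\delta$ is a derivation, then $c_i(e^{\varrho\delta}\xi)=e^{\varrho\delta}c_i(\xi)$, and so $\tau(\delta c_i(\xi))=0$. It follows that $\tau(\delta\xi)=0$ for $\xi$ in an open set, and therefore $\tau\circ\delta=0$. Now \eqref{eq:tracial} applies.
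\end{proof}

\begin{thm}\label{thm:main}
{\rm(a)} Let $L$ be a spectral operator of order at most two of a Sobolev inner product on $\RR^d$. Then there are a Euclidean Jordan algebra $J$ of dimension $d+1$, a real vector $\nu$ and constants $c_0,c_1$ such that, after an affine change of variables,
$$
S=K_J\qquad\text{and}\qquad L=c_1L_\nu+c_0 .
$$
{\rm(b)} Conversely, for every $J$ and every real $\nu$ with $\theta\notin\{0,-1,-2,\dots\}$, the operator $L_\nu$ is a spectral operator of a Sobolev inner product.
\end{thm}

\begin{proof}[Proof of {\rm(a)}]
If $L$ has order one, then $\ell=c\,(x-x_1)\cdot t$ with $c\ne0$. By Lemma \ref{lem:holm}, every linear function then attains its maximum on $S$ at $x_1$. So $S=\{x_1\}$, which is impossible. Thus $L$ has order two, and Proposition \ref{prop:supp} applies with $p=1$. The first order coefficient of $L$ is a multiple of $x$ plus a constant vector. Hence $L=c_1L_\tau+c_0$ for some $\tau$, and Proposition \ref{prop:drift} completes the proof.
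\end{proof}

\begin{proof}[Proof of {\rm(b)}]
The $\Lambda_n$ are distinct, so $\Pi_n^d=E_0\oplus\dots\oplus E_n$, where $E_n$ is the eigenspace of $L_\nu$ for $\Lambda_n$. Call a symmetric Sobolev form \emph{diagonal} if $L_\nu$ is symmetric for it, or equivalently if the $E_n$ are mutually orthogonal. We need a diagonal form that is positive definite on each $E_n$. We write $\nu+m$ for the vector $(\nu_j+m)$.

\emph{Large degrees.} Choose a positive integer $m$ such that $\nu+m$ is integrable, and put $B'(f,g)=\int fg\,d\varpi_{\nu+m}$. We claim that
\begin{equation}\label{eq:band}
B'(E_n,\Pi^d_{n-mr-1})=0 .
\end{equation}
If $\nu$ is integrable, this holds because $\varpi_{\nu+m}$ is a multiple of $\det^m\varpi_\nu$. The moments of $\varpi_{\nu+m}$ are rational in $\nu$ by \eqref{eq:gamma}. So are the coefficients of the element of $E_n$ with a given leading part. Both are regular at our $\nu$, and \eqref{eq:band} follows in general.

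There is a symmetric polynomial $R$ in two variables such that
$$
R(\Lambda_n,\Lambda_l)=\prod_{j=1}^{mr}\big((n-l)^2-j^2\big)\big((n+l+\theta-1)^2-j^2\big).
$$
Apply $R$ to $B'$, with its two variables replaced by $L_\nu$ acting on the first and on the second argument. By \eqref{eq:band} the result is diagonal. Then apply $R(L_\nu,L_\nu)(1+L_\nu^2)^M$ to one argument. This gives a diagonal form $B''$ with
\begin{equation}\label{eq:large}
B''=R(\Lambda_n,\Lambda_n)^2(1+\Lambda_n^2)^MB'\qquad\text{on }E_n .
\end{equation}
Fix $n_0$ such that $|R(\Lambda_n,\Lambda_n)|\ge1$ for $n>n_0$.

\emph{Small degrees.} Fix an integrable $\kappa$ and let
$$
\CE(f,g)=\int a(f,g)\,d\varpi_\kappa=-\int g\,L_\kappa f\,d\varpi_\kappa .
$$
The operator $L_\kappa$ is symmetric for $\CE$. By \eqref{eq:gamma}, the generating function $F_\CE$ is $(\partial_{\xi\circ\eta}\partial_e-\partial_\xi\partial_\eta)\Phi_\kappa$ evaluated at $\xi+\eta$, where the subscripts denote directions of differentiation. The quotient $\psi=F_\CE/\Phi_\kappa(\xi+\eta)$ has three properties.
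\begin{itemize}
\item It solves \eqref{eq:pde} and \eqref{eq:hom} with $\tau=0$.
\item $\det(e-\xi-\eta)^2\psi$ is a polynomial of degree at most $2r$.
\item All its terms have positive degree in both $\xi$ and $\eta$. Its bilinear part is a positive multiple of $\CE(\xi,\eta)$, which is an inner product on $\Pi_1^d/\Pi_0^d$.
\end{itemize}
By Lemma \ref{lem:F}, $\Phi_\nu(\xi+\eta)\psi^n$ is the generating function of a symmetric form $B_n$ for which $L_\nu$ is symmetric. By the third property, $B_n$ vanishes on $\Pi_{n-1}^d$ and is definite on $E_n$.

We check that $B_n$ is a Sobolev form. For a large integer $N$ its generating function is $\Phi_{\nu+N}(\xi+\eta)Q(\xi,\eta)$, where $Q$ is a polynomial of degree at most $Nr$. Let $Q_{\alpha\beta}$ be the coefficients of $Q$ in orthonormal coordinates on $J$. Given $f,g\in\Pi^d$ and a large $l$, let $f_l,g_l$ be their extensions to $J$ that are homogeneous of degree $l$. Comparing terms of bidegree $(l,l)$ gives
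$$
B_n(f,g)=\sum_{\alpha,\beta}Q_{\alpha\beta}\frac{(\theta+2l)_{Nr-|\alpha|-|\beta|}}{(\theta)_{Nr}}\int\partial^\alpha f_l\,\partial^\beta g_l\,d\varpi_{\nu+N}.
$$
On $K_J$, the function $\partial^\alpha f_l$ is obtained from $f$ by a differential operator whose coefficients are polynomials in $x$ and $l$. The right side is therefore a polynomial in $l$ that is constant for large $l$. Putting $l=0$ exhibits $B_n$ as a Sobolev form with measures on $K_J$.

\emph{Conclusion.} Choose $c_0,\dots,c_{n_0}$ successively so that $B^*=\sum_{n\le n_0}c_nB_n$ is positive definite on $E_0,\dots,E_{n_0}$. Markov's inequality on a convex body \cite{W} gives $\|\nabla P\|_\infty\le Cn^2\|P\|_\infty$ on $K_J$ for $P\in\Pi_n^d$. Hence $|P|\ge\|P\|_\infty/2$ on a homothetic copy of $K_J$ of ratio $cn^{-2}$ inside $K_J$. This copy has $\varpi_{\nu+m}$-measure at least $cn^{-C}$. Therefore
$$
|B^*(P,P)|\le Cn^CB'(P,P),\qquad P\in\Pi_n^d,\ n\ge1 .
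$$
By \eqref{eq:large}, $B^*+C'B''$ is positive definite on every $E_n$ when $M$ and $C'$ are large.
\end{proof}

\section{Spectral operators of higher order}

\begin{defn}
A Sobolev inner product is semiclassical if there are a nonzero polynomial $q$, a differential operator $T$ with polynomial coefficients and a compactly supported distribution $w$ such that
\begin{equation}\label{eq:semi}
\la qf,g\ra=w(f\,Tg),\qquad f,g\in\Pi^d .
\end{equation}
\end{defn}

Terms of \eqref{eq:ip} that are carried by an algebraic hypersurface are removed by a suitable factor $q$. So an arbitrary measure plus such terms gives a semiclassical inner product. Integration by parts shows that we may also allow any terms whose weights are polynomial multiples of one weight $\prod|q_i|^{\kappa_i}$, on a region bounded by the zero sets of the polynomials $q_i$. This covers the inner products of \cite{X08,PPX,AX,LX}.

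No nonzero polynomial $h$ annihilates $w$, since $w(h\,T(qh))=\la qh,qh\ra>0$. In the rest of this section $L$ is a spectral operator of order $k$ of a semiclassical inner product, and $\sigma(x,t)$ is the principal symbol of $T$, of degree $\kappa$ in $t$.

\begin{lem}\label{lem:even}
The order $k$ is even and $\deg\lambda=k$.
\end{lem}

\begin{proof}
Extend the inner product to a Hermitian form. For $h\in\Pi^d$ and $t\in\RR^d$ put
$$
f_n=q^{k+1}h\,e^{int\cdot x},\qquad I_j=w(q^{2k+1}h^2\ell^j\sigma).
$$
Both $f_n$ and $Lf_n$ are divisible by $q$. By \eqref{eq:semi}, the quantities $\|f_n\|^2$, $\la Lf_n,f_n\ra$ and $\|Lf_n\|^2$ are polynomials in $n$. Up to terms of lower degree they are, respectively,
$$
(-in)^\kappa I_0,\qquad(in)^k(-in)^\kappa I_1,\qquad n^{2k}(-in)^\kappa I_2 .
$$
Squares span $\Pi^d$, so each $I_j$ is nonzero for some $h$ and $t$. The first two quantities are real, so $\kappa$ and $k$ are even.

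On $\Pi_n^d$ we have $\|LP\|\le Cn^{\deg\lambda}\|P\|$. The Taylor polynomial of $f_n$ of degree $Cn$ approximates $f_n$, and any fixed number of its derivatives, with exponentially small error on a given compact set. Hence $\|Lf_n\|\le Cn^{\deg\lambda}\|f_n\|+o(1)$. Taking $I_2\ne0$ gives $k\le\deg\lambda$.
\end{proof}

We normalize $\lambda$ to be monic, so that $\ell=(x\cdot t)^k$ plus terms of negative weight. Let
$$
\CX=\nabla_t\ell\cdot\nabla_x-\nabla_x\ell\cdot\nabla_t ,
$$
which is the action of the commutator with $L$ on principal symbols.

\begin{prop}\label{prop:power}
We have $\ell=(-A)^{k/2}$, where $A=t^Ta(x)t$ and the entries of $a(x)+xx^T$ are affine.
\end{prop}

\begin{proof}
For $h\in\Pi^d$ let $Z=qhT$. Then $\la Zf,g\ra=w(h\,Tf\,Tg)$, so $Z$ is symmetric. It raises the degree by at most $\deg h+c$, where $c$ does not depend on $h$. Hence $Z=\sum Z_j$, where $|j|\le\deg h+c$ and $Z_j$ maps each $\CV_n$ into $\CV_{n+j}$.

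Consider the commuting operations $\mathsf aZ=ZL$ and $\mathsf dZ=[L,Z]$, and the polynomials
$$
R_j(\mathsf a,\mathsf d)=\prod_{y:\ \lambda(y)=\mathsf a}\big(\mathsf d-\lambda(y+j)+\lambda(y)\big).
$$
We have $R_jZ_j=0$, so $\prod_jR_j$ annihilates $Z$. The operations $\mathsf a$ and $\mathsf d$ raise the order by at most $k$ and $k-1$. If they are given these degrees, the leading part of $R_j$ is $\mathsf d^k-(jk)^k\mathsf a^{k-1}$. Taking symbols of top order, we obtain, with $z=q\sigma\ne0$,
\begin{equation}\label{eq:symb}
\prod_{|j|\le\deg h+c}\big(\CX^k-(jk)^k\ell^{k-1}\big)(hz)=0 .
\end{equation}

Let $\FF$ be the field of formal series $\sum_{j\le j_0}f_j$, where $f_j\in\CC(x,t)$ is homogeneous of weight $j$. It contains $\CC(x,t)$ and the root $N=\ell^{1/k}=x\cdot t+\cdots$. We have $\CX N=0$. The derivation $\CY=(kN^{k-1})^{-1}\CX$ of $\FF$ equals $x\cdot\nabla_x-t\cdot\nabla_t$ plus terms that lower the weight.

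Thus $\CY-\omega$ preserves the top weight of a nonzero series, unless that weight is $\omega$, in which case it lowers it. Consequently $\CY$ has only integer eigenvalues, and $(\CY-\omega)^2f=0$ implies $(\CY-\omega)f=0$. Put $\FF_j=\ker(\CY-j)$. Then \eqref{eq:symb} gives
\begin{equation}\label{eq:spec}
hz\in\bigoplus_{|j|\le\deg h+c}\FF_j .
\end{equation}

In the graded ring $\bigoplus_j\FF_j$ every nonzero homogeneous element is invertible. So this ring is either the field $\FF_0$ or a ring of Laurent polynomials in one variable over it. Let $u$ be a linear function. By \eqref{eq:spec} the ring contains $u^Mz$ for all $M$. Since it is a principal ideal domain, it contains $u$. Highest and lowest degrees add under multiplication, so letting $M\to\infty$ in \eqref{eq:spec} gives $u\in\FF_{-1}\oplus\FF_0\oplus\FF_1$. Therefore $\CY^3u=\CY u$, that is,
$$
\CX^3u=k^2N^{2k-2}\,\CX u .
$$
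Choose $u$ with $\CX u\ne0$. Then $N^{2k-2}$ is rational, and so is $N^2=\ell^2/N^{2k-2}$. A rational root of a polynomial is a polynomial. We take $A=-N^2$.
\end{proof}

\begin{thm}\label{thm:high}
Let $d\ge2$, and suppose that a semiclassical Sobolev inner product has a spectral operator $L$ of order $k$. Then $k$ is even. After an affine change of variables, $S=K_J$ for a Euclidean Jordan algebra $J$, and the principal symbol of $L$ is a constant multiple of that of $L_\nu^{k/2}$. Moreover, $q$ and $T$ can be chosen so that
\begin{equation}\label{eq:jacobi}
\la qf,g\ra=\int_{K_J}f\,Tg\,d\varpi_\nu
\end{equation}
for some integrable $\nu$.
\end{thm}

\begin{proof}
Everything except \eqref{eq:jacobi} follows from Lemma \ref{lem:even} and Propositions \ref{prop:power} and \ref{prop:supp}. Change the sign of $L$ if necessary, so that $\ell=A^p$ with $k=2p$.

Integrating by parts, write $\la f,g\ra=(\CB g)(f)$, where $\CB=\sum w_\alpha\partial^\alpha$ has distribution coefficients. Then $q\CB=wT$ and $L^t\CB=\CB L$, where $L^t$ is the transpose. Let $U$ be the interior of $K_J$, let $\kappa'$ be the order of $\CB$ on $U$, and put $m=\sum_{|\alpha|=\kappa'}w_\alpha t^\alpha$ on $U$. Apply $L^t\CB=\CB L$ to $e^{nt\cdot x}$ and compare the coefficients of $n^{k+\kappa'-1}$. This gives
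\begin{equation}\label{eq:transport}
\CX m=\gamma\,m,\qquad\gamma=2\ell_1-\nabla_x\cdot\nabla_t\ell .
\end{equation}

This is a first order system for the $w_\alpha$ with $|\alpha|=\kappa'$. Its symbol in a real direction $\zeta\ne0$ is multiplication by $\zeta\cdot\nabla_t\ell$. This map is injective, because $a$ is positive definite on $U$. Composing the system with its adjoint gives an elliptic system with analytic coefficients, so $m$ is analytic on $U$ by \cite{MN}. In particular $qm\ne0$, and so $\kappa'\le\kappa$. We have $\sigma w=0$ outside $K_J$. If $\kappa'<\kappa$, this would also hold on $U$, and a nonzero polynomial would annihilate $w$. Hence $\kappa'=\kappa$ and $qm=\sigma w$ on $U$.

Write $\sigma=h_0(x)\sigma'$, where the coefficients of $\sigma'$ as a polynomial in $t$ have no common factor in $\RR[x]$. On a small ball in $U$ we have $m=v(x)\sigma'$, with $v$ analytic and nowhere zero. Let $\CX_A$ be defined like $\CX$, with $A$ in place of $\ell$. Then \eqref{eq:transport} becomes
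\begin{equation}\label{eq:pearson}
2\,t^Ta\nabla\log|v|=\frac{\gamma}{pA^{p-1}}-\frac{\CX_A\sigma'}{\sigma'} .
\end{equation}
The right side is therefore linear in $t$.

The entries of $a$ have no common factor, because their leading parts $-x_ix_j$ have none when $d\ge2$. So the coefficients of the denominator $A^{p-1}\sigma'$ have no common factor. By Gauss's lemma, the right side of \eqref{eq:pearson} is a polynomial in $x$. Each of its two terms has top weight at most zero, and its part of weight zero is a multiple of $x\cdot t$. Hence there is a linear functional $\tau$ with
$$
a(u,\log|v|)=\tau(u)-\tau(e)u,\qquad u\in J .
$$

On the cone over the small ball put $\Psi(x)=\log|v(x/\tr x)|+\tau(e)\log\tr x$. Then $d\Psi(x)[M_ux]=\tau(u)$. It follows that the linear vector field $\delta=[M_u,M_{u'}]$ annihilates $\Psi$, and so does $[\delta,M_y]=M_{\delta y}$ for $y\in J$. Thus $\tau\circ\delta=0$. By \eqref{eq:tracial} and \eqref{eq:logdet}, $v=C\prod\det_j^{\beta_j}$ for some real numbers $\beta_j$.

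By analyticity, $m=C\sigma'\prod\det_j^{\beta_j}$ on all of $U$. Outside an algebraic hypersurface, $w$ is therefore a rational multiple of $\prod\det_j^{\beta_j}$ on $K_J$ and zero elsewhere. Multiplying by a high power $q_1$ of an equation of this hypersurface, we get $q_1w=h_1\varpi_\nu$ with a polynomial $h_1$ and an integrable $\nu$. Replacing $q$ by $qq_1$ and $T$ by $h_1T$ proves \eqref{eq:jacobi}.
\end{proof}

The identity \eqref{eq:jacobi} ties the Sobolev polynomials to the classical ones by formulas of fixed length. If $\CV_n(\varpi_\nu)$ denotes the space of orthogonal polynomials of $\varpi_\nu$, then for some constant $c$
$$
T\,\CV_n\subset\bigoplus_{|j|\le c}\CV_{n+j}(\varpi_\nu),\qquad q\,\CV_n(\varpi_\nu)\subset\bigoplus_{|j|\le c}\CV_{n+j}.
$$

\section{Sobolev inner products on the unit ball}

The ball differs from the other sets $K_J$ in that differentiation shifts the parameter. With $\theta=2\mu+d+1$,
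\begin{equation}\label{eq:shift}
\partial_i\CL_\mu=(\CL_{\mu+1}-\theta)\partial_i .
\end{equation}
On an ellipsoid, we let $W_\mu$, $\CL_\mu$ and $d\sigma$ denote the affine images of the objects on the ball. The relation \eqref{eq:shift} remains valid there.

\begin{thm}\label{thm:grad}
Let $d\ge2$. Let $\omega_0$ and $\omega_1\ne0$ be positive measures with compact support such that
$$
\la f,g\ra=\int fg\,d\omega_0+\int\nabla f\cdot\nabla g\,d\omega_1
$$
is an inner product on $\Pi^d$. It has a spectral operator of order two if and only if its support is an ellipsoid and, for some $\mu\ge-1$ and $c_0,c_1>0$,
$$
d\omega_1=c_1W_{\mu+1}\,dx,\qquad d\omega_0=\begin{cases}c_0W_\mu\,dx,&\mu>-1,\\ c_0\,d\sigma,&\mu=-1.\end{cases}
$$
\end{thm}

\begin{proof}
The operator $\CL_\mu$ is symmetric for the stated $\omega_0$, the case $\mu=-1$ being a limit. Together with \eqref{eq:shift} this proves sufficiency.

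Conversely, by Theorem \ref{thm:main} we may take $L=L_\nu$. Let $b$ be its first order coefficient and $A=t^Tat$. Put $f=he^{nt\cdot x}$ and $g=e^{-nt\cdot x}$ in $\la Lf,g\ra=\la f,Lg\ra$. The coefficient of $n^3$ gives
\begin{equation}\label{eq:cubic}
\int\Big[\|t\|^2\big(h\,b\cdot t+t^Ta\nabla h\big)+h\,t\cdot\nabla_xA\Big]d\omega_1=0 .
\end{equation}
Take $h=1$ and $t=\nabla u$ with $u\in J$, so that $A=u\circ u-u^2$. We find that
$$
\nabla u\cdot\nabla(u\circ u)=\chi(u)\|\nabla u\|^2
$$
for a linear functional $\chi$. Hence $\chi(c)=1$ for every idempotent $c\ne0,e$. If $r\ge3$, this is violated by two orthogonal primitive idempotents and their sum. So $r=2$, the support is an ellipsoid, and $L=\CL_\mu$ for some real $\mu$.

Put the center at the origin. Then $b=-\theta x$ and $t\cdot\nabla_xA=-2\|t\|^2\,x\cdot t$. Take $h=\partial_if$ and $t=e_i$ in \eqref{eq:cubic} and sum over $i$. This gives $\int\CL_{\mu+1}f\,d\omega_1=0$. Also $\int\CL_\mu f\,d\omega_0=\la\CL_\mu f,1\ra=0$.

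In coordinates in which the support is $\BB^d$, the choice $f=\|x\|^2$ gives
$$
d\int d\omega_0=(2\mu+d+2)\int\|x\|^2d\omega_0 .
$$
Since $\omega_0$ is a nonzero positive measure on $\BB^d$, we get $\mu\ge-1$. The eigenvalues of $\CL_\mu$ and $\CL_{\mu+1}$ in positive degrees are then nonzero. So the two relations determine the moments of $\omega_0$ and $\omega_1$ up to constant factors.
\end{proof}

In particular, for $d\ge2$ the inner product with equal weights in \cite{PPX} has no spectral operator of order two, whatever its parameters.

Finally we consider $\mu=-s$. Here eigenvalues may coincide, and an explicit construction is available. It follows the one-variable pattern of \cite{GM}. For $i\ge1$ let
$$
\sigma_i(f)=\Big(\frac{d}{d\varrho}\Big)^{i-1}\Big[\varrho^{d/2-1}\int_{\sph}f(\sqrt\varrho\,\xi)\,d\sigma(\xi)\Big]_{\varrho=1}.
$$
We write $\nabla^jf$ for the tensor of all partial derivatives of order $j$.

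\begin{thm}\label{thm:neg}
Let $s$ be a positive integer. If $d$ is odd or $2s\le d$, there are positive numbers $\epsilon_0,\dots,\epsilon_{s-1}$ such that
$$
\la f,g\ra=\int_{\BB^d}\nabla^sf\cdot\nabla^sg\,dx+\sum_{j=0}^{s-1}\epsilon_j\,\frac{\sigma_{s-j}(\nabla^jf\cdot\nabla^jg)}{\sigma_{s-j}(1)}
$$
is an inner product equivalent to that of $H^s(\BB^d)$, and its orthogonal polynomials satisfy \eqref{eq:ball} with $\mu=-s$. If $d$ is even and $2s>d$, no inner product on $\Pi^d$ has orthogonal polynomials that satisfy this equation.
\end{thm}

\begin{proof}
Suppose that $d$ is odd or $2s\le d$. The number $\sigma_i(1)$ is a nonzero multiple of $\prod_{l=1}^{i-1}(d/2-l)$, so it does not vanish for $i\le s$. Up to a constant factor, $\sigma_i$ is the value at $\mu=-i$ of the entire family of distributions $W_\mu/\Gamma(\mu+1)$. By analytic continuation, $\CL_{-i}$ is symmetric for $\sigma_i(fg)$.

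Write the form in the theorem as $B_s+\sum\epsilon_jB_j$. By \eqref{eq:shift}, $\CL_{-s}$ is symmetric for each $B_j$. Once the form is positive definite, $\CL_{-s}$ preserves $\CV_n$, and so acts on it by the scalar in \eqref{eq:ball}.

For $j<s$, the form $B_j$ involves only boundary values of derivatives of orders $j$ to $s-1$. By the trace theorem it is bounded on $H^s/\Pi_{j-1}^d$. It is positive definite on $\Pi_j^d/\Pi_{j-1}^d$. By Poincar\'e's inequality, $B_s$ is coercive on $H^s/\Pi_{s-1}^d$.

Suppose that $B=B_s+\sum_{i>j}\epsilon_iB_i$ is coercive on $H^s/\Pi_j^d$. Write $f\in H^s/\Pi_{j-1}^d$ as $P+g$, with $P\in\Pi_j^d/\Pi_{j-1}^d$ and $g$ in the orthogonal complement of that subspace. Then
$$
(B+\epsilon B_j)(f,f)\ge c\|g\|^2+\epsilon\big(c\|P\|^2-C\|P\|\,\|g\|-C\|g\|^2\big).
$$
So $B+\epsilon B_j$ is coercive on $H^s/\Pi_{j-1}^d$ for small $\epsilon>0$. Downward induction on $j$ proves the first assertion.

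Now let $d$ be even and $2s>d$, and suppose that such an inner product exists. Put $m_j=\la\|x\|^{2j},1\ra$. From $\la\CL_{-s}\|x\|^{2j},1\ra=0$ we get
$$
(2j+d-2s)\,m_j=(2j+d-2)\,m_{j-1},\qquad j\ge1 .
$$
The left side vanishes at $j=s-d/2$. Descending from there gives $m_0=\la1,1\ra=0$, a contradiction.
\end{proof}

\end{document}
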